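\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\Spq}{{\mathcal S}_{pq}}
\newcommand{\saw}[1]{\left\langle #1\right\rangle}
\newcommand{\mCP}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[Torus knots and the exact triangle]{Heegaard Floer homology of $(+1)$ surgeries on torus knots via the exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borodzik and N\'emethi which expresses the graded $\Z[U]$--module $HF^+(S^3_1(T_{p,q}))$ through the semigroup generated by $p$ and $q$. The proof does not use plumbing graphs, graded roots, knot Floer homology or the mapping cone formula. Its main step is a pigeonhole argument applied to the iterated surgery exact triangle. The Dedekind sum formula for the $d$--invariant then follows by summing a difference equation.
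\end{abstract}
\maketitle

\section{Introduction}

Write $S^3_n(K)$ for the $n$--surgery on a knot $K\subset S^3$. For the positive torus knot $K=T_{p,q}$, Borodzik and N\'emethi \cite{BN} determined the integral Heegaard Floer homology of $S^3_1(K)$ and found a closed formula for its correction term. In this note we derive both results from the formal properties of cobordism maps and the correction terms of large surgeries.

\subsection{The Heegaard Floer homology.}
Let $p,q\geq 2$ be coprime, and let $\Spq=p\N+q\N$, where $0\in\N$. This semigroup has $\delta=(p-1)(q-1)/2$ gaps, the largest being $2\delta-1$. For $i\geq 0$ put
\[
\alpha_i=\#\{s\in\N\setminus\Spq\,:\,s>i\}.
\]
Let $\Delta^\#$ be the symmetrized Alexander polynomial of $T_{p,q}$. We write $\calt^+_x$ for the module $\Z[U,U^{-1}]/U\Z[U]$, graded so that $U^{-h}$ has degree $x+2h$, and $\calt_x(n)$ for the kernel of $U^n$ on it.

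\begin{theorem}[\cite{BN}]\label{thm:HF}
For $Y=S^3_1(T_{p,q})$ there is an isomorphism of graded $\Z[U]$--modules
\[
HF^+(Y)\cong\calt^+_{-2\alpha_{\delta-1}}\oplus\bigoplus_{k=0}^{\delta-2}
\calt_{k(k+1)-2\alpha_{\delta+k}}(\alpha_{\delta+k})^{\oplus 2}.
\]
In particular $HF^+_{odd}(Y)=0$ and $d(Y)=-2\alpha_{\delta-1}$. Moreover,
\[
\rank_\Z HF^+_{red}(Y)=\tfrac12(\Delta^\#)''(1)-\alpha_{\delta-1}.
\]
\end{theorem}

\subsection{The $d$--invariant.}
Let $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$. The generalized Dedekind sums that we need are
\[
s(p,q;x,0)=\sum_{i=0}^{q-1}\saw{\frac iq}\saw{\frac{pi}{q}+x}.
\]
Let $\varepsilon_a(k)$ be $1$ if $a\mid k$ and $0$ otherwise, and put $\varepsilon_{p,q}=\varepsilon_p+\varepsilon_q$.

\begin{theorem}[\cite{BN}]\label{thm:d}
With $c=0$ for $\delta-1\in\Spq$ and $c=1$ for $\delta-1\notin\Spq$,
\begin{multline*}
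d(S^3_1(T_{p,q}))=-1-\frac{(\delta-1)(\delta-2)}{pq}-\frac{p^2+q^2-3p-3q-2}{6pq}
-\left\lceil\frac{\delta}{p}\right\rceil-\left\lceil\frac{\delta}{q}\right\rceil\\
+c+\frac12\varepsilon_{p,q}(\delta-1)
+2s\Big(p,q;\frac{\delta-1}{q},0\Big)+2s\Big(q,p;\frac{\delta-1}{p},0\Big).
\end{multline*}
\end{theorem}

\subsection{Earlier proofs, the method and the plan of the article.}
We know of two earlier routes to Theorem~\ref{thm:HF}. The original one treats $-Y$ as a Seifert manifold. It rests on the plumbing theorem of Ozsv\'ath and Szab\'o \cite{OS-pl} and on N\'emethi's graded roots \cite{Nem}, and it requires locating all local extrema of the $\tau$ function. This method is developed further in \cite{Tw,CK}.

The second route, the shorter one, inserts the knot Floer complex of $T_{p,q}$ into the mapping cone formula \cite{OS-int}. See \cite[Section 5.1]{OS-int} for $T_{3,4}$, and \cite{NW} and \cite[Corollary 14]{Ga} for the general calculation. Here the passage from large surgeries to the $(+1)$ surgery is supplied by the cone formula. The proof of that formula needs knot Floer homology, the large surgery theorem, a new exact triangle and a truncation argument.

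We make the same passage with two lemmas, each proved in a paragraph from the ordinary exact triangle. The first says that a one-parameter family of cobordism maps to large surgeries detects every class in $HF^+(Y)$. This embeds $HF^+(Y)$ in the module of Theorem~\ref{thm:HF}. The second lifts enough classes from large surgeries to show that the embedding is onto. The only Floer theoretic input about $T_{p,q}$ is Proposition~\ref{prop:large}, which concerns manifolds with no reduced homology; the cone calculation needs the same numbers.

Several ingredients are borrowed. Probing $HF^+$ by individual $spin^c$ cobordism maps, related by the blow-up formula, is the technique of \cite{OS-pl}. Our maps $F_{n,j}$ are modelled on a map in the exact triangle of \cite[Section 3]{OS-int}. The triangular substitution in Section~\ref{section:hf} is the linear algebra used for the kernel of the cone in \cite{NW,Ga}. The new point, to our knowledge, is Lemma~\ref{lem:detect} and its pigeonhole proof, which together with Lemma~\ref{lem:lift} takes the place of the cone formula.

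Section~\ref{section:prelim} states the results we quote. Section~\ref{section:lemmas} contains the two lemmas, which hold for every knot. The theorems are proved in Sections~\ref{section:hf} and~\ref{section:d}.

\section{Preliminary results}\label{section:prelim}

All our cobordisms consist of $2$--handles and have rational homology spheres as ends. We use the following facts about such a cobordism $W$ with a $spin^c$--structure. Coefficients are in $\Z$, as in \cite{OS-pl}, and no sign will have to be determined.

\begin{itemize}
\item[(F1)] The induced map on $HF^+$ is $\Z[U]$--linear, well defined up to sign, and homogeneous of degree $(c_1^2-2\chi(W)-3\sigma(W))/4$. If $W$ is cut in two along a rational homology sphere, its $spin^c$--structures correspond to compatible pairs on the pieces, and the map is the composite of the two maps, up to sign \cite[Sections 3 and 7]{OS-4}.
\item[(F2)] If $W$ is blown up and $c_1$ takes the odd value $k$ on the exceptional class, the map is multiplied by $\pm U^{(k^2-1)/8}$ \cite[Section 3]{OS-4}.
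\item[(F3)] For a $spin^c$ rational homology sphere, $HF^+$ is bounded below and agrees in large degrees with $HF^\infty\cong\Z[U,U^{-1}]$ \cite[Section 10]{OS-2}. The map on $HF^\infty$ is an isomorphism if $W$ is negative definite \cite[Section 9]{OS-gr}, and zero if $b_2^+(W)>0$ \cite[Lemma 8.2]{OS-4}.
\end{itemize}

Fix a knot $K$. For $n\geq1$ put $Y_n=S^3_n(K)$, and let $M_n=HF^+(Y_n)$, summed over all $spin^c$--structures. A $2$--handle along a meridian of $K$, with framing $0$ in the surgery diagram, gives a cobordism $W_n\colon Y_n\to S^3$. The group $H_2(W_n)$ is generated by a class $h_n$ of square $-n$. For $c\equiv n\pmod 2$, the $spin^c$--structure with $c_1(h_n)=c$ induces a map
\[
v_{n,c}\colon M_n\to HF^+(S^3)=\calt^+_0\qquad\text{of degree }\ \frac{n-c^2}{4n}.
\]
It is supported on one $spin^c$ summand of $M_n$. We call this summand $M_{n,j}$, where $j\in\Z/n$ is determined by $c\equiv 2j-n\pmod{2n}$.

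A meridian with framing $-1$ gives instead a cobordism $Y_n\to Y_{n+1}$. The surgery exact triangle (\cite[Theorem 9.12]{OS-2}, in the form used in \cite[Section 2]{OS-pl}) relates $HF^+(S^3)$, $M_n$ and $M_{n+1}$. Each of its maps is a signed sum, over all $spin^c$--structures, of the maps of the corresponding $2$--handle cobordism. The cobordism $S^3\to Y_n$ has $b_2^+=1$, and $HF^\infty(S^3)$ surjects onto $HF^+(S^3)$. So by (F3) the triangle becomes the familiar short exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow M_n\xrightarrow{\ G_n\ }M_{n+1}\xrightarrow{\ \sum_c\pm v_{n+1,c}\ }\calt^+_0\longrightarrow0 .
\end{equation}

For $K=T_{p,q}$ write $\Delta^\#=a_0+\sum_{i\geq1}a_i(t^i+t^{-i})$, and define the torsion coefficients $t_j=\sum_{i\geq1}i\,a_{|j|+i}$ for $j\in\Z$.

\begin{proposition}[Ozsv\'ath--Szab\'o]\label{prop:large}
If $K=T_{p,q}$, $n\geq pq$ and $|j|\leq n/2$, then
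\[
M_{n,j}\cong\calt^+_x,\qquad x=\frac{(n-2|j|)^2-n}{4n}-2t_j .
\]
\end{proposition}

The module is a single tower because $Y_{pq-1}$ is a lens space \cite{Mo}, and \eqref{eq:ses} shows inductively that $M_n$ is torsion-free over $\Z$ with $U$ acting surjectively. The formula for $x$ is stated with our labelling in \cite[Theorem 6.1]{OwS}. We need it only for large $n$, where it predates the cone formula and comes from an exact sequence comparing $Y_n$ with the zero surgery; see \cite[Section 7]{OS-gr} and \cite[Section 2]{Ra}.

Finally, we recall the classical identity $t^\delta\Delta^\#(t)=(1-t)\sum_{s\in\Spq}t^s$. If $\gamma$ is the indicator function of the gaps, it says that $a_i=\gamma(\delta+i-1)-\gamma(\delta+i)$ for $i\geq 1$. Summation by parts gives the first identity below, and the second is immediate from the definition of $t_j$:
\begin{equation}\label{eq:torsion}
t_j=\alpha_{\delta-1+|j|},\qquad
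\sum_{j\in\Z}t_j=\sum_{i\geq1}i^2a_i=\tfrac12(\Delta^\#)''(1).
\end{equation}
In particular $t_0\geq t_1\geq\cdots$, and $t_j=0$ for $|j|\geq\delta$.

\section{From the $(+1)$ surgery to large surgeries}\label{section:lemmas}

In this section $K$ is any knot. Let $Z_n\colon Y_1\to Y_n$ be the cobordism given by handles along $n-1$ parallel $(-1)$--framed meridians $\mu_2,\dots,\mu_n$, and let $\mu_0$ be the $0$--framed meridian defining $W_n$. In $Z_n\cup W_n$ we may attach the handle along $\mu_0$ first. This leads to $S^3$, where the other meridians form a $(-1)$--framed unlink. Hence
\[
Z_n\cup W_n=W_1\,\#\,(n-1)\mCP .
\]
In the basis given by the components of the surgery diagram, $h_1=[\mu_0]-[K]$ and the exceptional classes are $e_a=[\mu_0]-[\mu_a]$. The linking matrix then shows that
\[
h_n=h_1+e_2+\dots+e_n,
\]
and that the classes $u_a=[\mu_a]-[K]=h_1-e_a$, of square $-2$, form a basis of $H_2(Z_n)$.

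Since $H_1(Z_n)=0$, the $spin^c$--structures on $Z_n$ correspond to integer vectors $\mathbf j=(j_2,\dots,j_n)$ by the rule $c_1(u_a)=2j_a$. Let $F_{\mathbf j}\colon M_1\to M_n$ be the induced map, and abbreviate
\[
F_{n,j}=F_{(j,\dots,j)}.
\]
For $\epsilon=\pm1$, consider the $spin^c$--structure on $Z_n\cup W_n$ with $c_1(h_1)=2j+\epsilon$ and all $c_1(e_a)=\epsilon$. It has $c_1(u_a)=2j$ and $c_1(h_n)=2j+\epsilon n$. So $F_{n,j}$ takes values in $M_{n,j}$, and (F1), (F2) give
\begin{equation}\label{eq:blow1}
v_{n,2j+\epsilon n}\circ F_{n,j}=\pm\, v_{1,2j+\epsilon}.
\end{equation}
Likewise, the composite $Y_n\to Y_{n+1}\to S^3$ is $W_n\#\mCP$, with $h_{n+1}=h_n+e_{n+1}$. Therefore
\begin{equation}\label{eq:blow2}
v_{n+1,c}\circ G_n=\sum_{k\ \mathrm{odd}}\pm\, U^{(k^2-1)/8}\,v_{n,c-k}.
\end{equation}

\begin{lemma}\label{lem:detect}
Let $\ell\geq0$ be an integer and let $x\in M_1\setminus\ell M_1$. Then there is $j\in\Z$ such that $F_{n,j}(x)\notin\ell M_n$ for every $n\geq 2$.
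\end{lemma}

\begin{proof}
We work modulo $\ell$. As $\calt^+_0$ is a free abelian group, \eqref{eq:ses} splits over $\Z$, so every $G_n$ remains injective. By (F1) we have $G_n\circ F_{\mathbf j}=\sum_{k\in\Z}\pm F_{(\mathbf j,k)}$, where the empty vector corresponds to the identity of $M_1$. Hence we can choose $j_2,j_3,\dots$ successively so that $F_{(j_2,\dots,j_n)}(x)\neq0$ for all $n$. Then
\begin{equation}\label{eq:sub}
F_{\mathbf i}(x)\neq0\quad\text{for every finite subsequence $\mathbf i$ of $(j_2,j_3,\dots)$.}
\end{equation}
Indeed, the handles indexed by the subsequence may be attached first. Any $m-1$ of the parallel meridians are isotopic to the first $m-1$, so these handles form a copy of $Z_m$, and $F_{(j_2,\dots,j_n)}$ factors through $F_{\mathbf i}$ for large $n$. In particular $F_{(j_a)}(x)\neq0$ for each $a$. But $F_{(k)}\colon M_1\to M_2$ has degree $(1-2k^2)/4$ and $M_2$ is bounded below, so $F_{(k)}(x)\neq0$ for only finitely many $k$. Thus some value $j$ occurs infinitely often among the $j_a$. Now apply \eqref{eq:sub} to $\mathbf i=(j,\dots,j)$.
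\end{proof}

\begin{lemma}\label{lem:lift}
Let $R_n=\bigcap_c\ker v_{n,c}\subset M_n$. Then $R_{n+1}\subset G_n(R_n)$. Consequently $\rank R_1\geq\rank R_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $y\in R_{n+1}$. By \eqref{eq:ses}, $y=G_n(x)$ for some $x\in M_n$. Put $z_c=v_{n,c}(x)$; for degree reasons only finitely many $z_c$ are nonzero. Suppose that not all of them vanish. Take the largest $m$ for which some $U^mz_c$ is nonzero, and then the largest such $c$. By \eqref{eq:blow2},
\[
0=U^mv_{n+1,c+1}(y)=\pm U^mz_c\pm U^mz_{c+2}=\pm U^mz_c ,
\]
a contradiction. Hence $x\in R_n$.
\end{proof}

\section{The Heegaard Floer homology of $S^3_1(T_{p,q})$}\label{section:hf}

\begin{proof}[Proof of Theorem~\ref{thm:HF}]
Let $K=T_{p,q}$. By \eqref{eq:torsion}, with $j=k+1$, the module in the theorem is
\[
H=\calt^+_{-2t_0}\oplus\bigoplus_{j=1}^{\delta-1}\calt_{j(j-1)-2t_j}(t_j)^{\oplus2}.
\]
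We construct an isomorphism $\Phi\colon M_1\to H$.

\smallskip\noindent\textbf{Step 1. The map.}
For $n\geq\max(pq,2|j|)$ identify $M_{n,j}$ with $\calt^+_0$ by shifting the grading. Let $c\equiv2j-n\pmod{2n}$, so that $|c|\geq n-2|j|$. By (F3), the map $v_{n,c}$ is $\pm$ a power of $U$ on $M_{n,j}$. Its degree and Proposition~\ref{prop:large} determine the power:
\begin{equation}\label{eq:power}
v_{n,c}=\pm U^m,\qquad m=t_j+\frac{c^2-(n-2|j|)^2}{8n}\ \geq\ t_j .
\end{equation}
For each $j\in\Z$ fix one such $n$, and put $f_j=F_{n,j}\colon M_1\to\calt^+_0$. By \eqref{eq:blow1} and \eqref{eq:power},
\begin{equation}\label{eq:rel}
v_{1,2j+\epsilon}=\pm\, U^{t_j+\max(\epsilon j,0)}f_j\qquad(\epsilon=\pm1).
\end{equation}
The maps $v_{1,\pm(2j-1)}$ are nonzero by (F3) and have degree $-j(j-1)$. Hence $f_j$ and $f_{-j}$ have degree $2t_j-j(j-1)$ for $j\geq0$.

For $j\geq1$, formula \eqref{eq:rel} expresses $v_{1,2j-1}$ in two ways, and comparing them gives $U^{t_j}f_j=\pm U^{t_{j-1}+j-1}f_{j-1}$. The same holds for $f_{-j}$ and $f_{-(j-1)}$, using $v_{1,1-2j}$. Since $t_{j-1}\geq t_j$, we may define
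\[
g_j=f_j\pm U^{t_{j-1}-t_j+j-1}f_{j-1},\qquad
g_{-j}=f_{-j}\pm U^{t_{j-1}-t_j+j-1}f_{-(j-1)},
\]
with the signs chosen so that $U^{t_j}g_j=U^{t_j}g_{-j}=0$. These maps have the same degree as $f_j$, and they vanish for $j\geq\delta$. Therefore
\[
\Phi=(f_0,\,g_1,g_{-1},\,\dots,\,g_{\delta-1},g_{1-\delta})\colon M_1\longrightarrow H
\]
is $\Z[U]$--linear and preserves the grading.

\smallskip\noindent\textbf{Step 2. Injectivity.}
Suppose that $\Phi(x)\in\ell H$. Induction on $|j|$ shows that $f_j(x)\in\ell\calt^+_0$ for every $j\in\Z$, so $x\in\ell M_1$ by Lemma~\ref{lem:detect}. The case $\ell=0$ says that $\Phi$ is injective. As $H$ is torsion-free over $\Z$, the cases $\ell>0$ say that the cokernel of $\Phi$ is torsion-free.

\smallskip\noindent\textbf{Step 3. Surjectivity.}
It remains to see that the cokernel is finite. In large degrees $H$ consists of the tower $\calt^+_{-2t_0}$ alone, and there $\Phi=f_0$ is an isomorphism by (F3). Applying powers of $U$, we find that the image of $\Phi$ contains the whole tower.

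Next, $U^{t_0}f_0=\pm v_{1,1}$ vanishes on $R_1$. So $\Phi$ embeds $R_1$ in
\[
H_0=\calt_{-2t_0}(t_0)\oplus\bigoplus_{j=1}^{\delta-1}\calt_{j(j-1)-2t_j}(t_j)^{\oplus2},
\]
a free abelian group of rank $\sum_{j\in\Z}t_j$. On the other hand, for large $n$, \eqref{eq:power} shows that $R_n$ contains the kernel of $U^{t_j}$ on $M_{n,j}$ for each $|j|<\delta$. By Lemma~\ref{lem:lift},
\[
\rank R_1\geq\rank R_n\geq\sum_{j\in\Z}t_j=\rank H_0 .
\]
Thus $\Phi(R_1)$ has finite index in $H_0$. Since $H_0$ and the tower span $H$, the cokernel of $\Phi$ is finite, and hence zero.

\smallskip
The assertions on parity and on $d$ can be read off from $H$. The reduced part has rank $\sum_{j\neq0}t_j$, which is $\frac12(\Delta^\#)''(1)-\alpha_{\delta-1}$ by \eqref{eq:torsion}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:large} for large $n$, and the monotonicity of the $t_j$, hold for every knot with a positive $L$--space surgery \cite[Section 6]{OwS}. The proof therefore gives the known formula $HF^+(S^3_1(K))\cong H$ for all these knots, with $\delta=\deg\Delta^\#$.
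\end{remark}

\section{Proof of Theorem~\ref{thm:d}}\label{section:d}

Put $m=\delta-1$. There are $\delta$ gaps and $\delta$ integers in $[0,m]$, so $\alpha_m=\#(\Spq\cap[0,m])$. We evaluate this number by a classical lattice point count (cf.\ \cite{BR}). Identity \eqref{eq:diff} below is a difference form of the summation lemma in \cite[Section 3]{BN}.

For $0\leq k<pq$ write $k=x_kp+y_kq-c_kpq$ with $0\leq x_k<q$ and $0\leq y_k<p$. Then $c_k=0$ if $k\in\Spq$ and $c_k=1$ otherwise, so $c_m=c$. Dividing by $pq$ gives
\begin{equation}\label{eq:theta}
\theta_k:=\saw{\frac{x_k}q}+\saw{\frac{y_k}p}=\frac k{pq}+c_k-1+\frac12\varepsilon_{p,q}(k).
\end{equation}
Let $D_k=s(p,q;\frac kq,0)+s(q,p;\frac kp,0)$. For every integer $r$,
\[
\saw{\frac rq}-\saw{\frac{r-1}q}=\frac1q-\frac{\varepsilon_q(r)+\varepsilon_q(r-1)}2 .
\]
Put $r=pi+k$, multiply by $\saw{i/q}$ and sum over $i$ modulo $q$. Here $\sum_i\saw{i/q}=0$, and $q\mid pi+k$ exactly when $i\equiv-x_k$. Adding the same identity with $p$ and $q$ interchanged, we get
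\begin{equation}\label{eq:diff}
2D_k-2D_{k-1}=\theta_k+\theta_{k-1}.
\end{equation}
Now sum over $1\leq k\leq m$, and use $\theta_0=0$ and \eqref{eq:theta}:
\[
2D_m-2D_0+\theta_m=2\sum_{k=0}^m\theta_k
=\frac{m(m+1)}{pq}-2\alpha_m+\left\lceil\frac\delta p\right\rceil+\left\lceil\frac\delta q\right\rceil .
\]
By Theorem~\ref{thm:HF} and \eqref{eq:theta} for $k=m$, it follows that
\[
d(S^3_1(T_{p,q}))=-1-\frac{m^2}{pq}-2D_0-\left\lceil\frac\delta p\right\rceil-\left\lceil\frac\delta q\right\rceil+c+\frac12\varepsilon_{p,q}(m)+2D_m .
\]
Finally, Dedekind reciprocity \cite{RG} and $pq=2m+p+q+1$ give
\[
2D_0=\frac{p^2+q^2+1-3pq}{6pq}=\frac{p^2+q^2-3p-3q-2}{6pq}-\frac m{pq}.
\]
Substituting this value yields the formula of Theorem~\ref{thm:d}. \qed

\begin{thebibliography}{OS04}

\bibitem[BR]{BR} M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, Springer, 2007.

\bibitem[BN]{BN} M.~Borodzik and A.~N\'emethi, \emph{Heegaard Floer homologies of $(+1)$ surgeries on torus knots}, arXiv:1105.5508.

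\bibitem[CK]{CK} M.~B.~Can and \c{C}.~Karakurt, \emph{Calculating Heegaard--Floer homology by counting lattice points in tetrahedra}, Acta Math. Hungar. \textbf{144} (2014), 43--75.

\bibitem[Ga]{Ga} F.~Gainullin, \emph{The mapping cone formula in Heegaard Floer homology and Dehn surgery on knots in $S^3$}, arXiv:1411.1275.

\bibitem[Mo]{Mo} L.~Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971), 737--745.

\bibitem[Ne]{Nem} A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed $3$--manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem[NW]{NW} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem[OwS]{OwS} B.~Owens and S.~Strle, \emph{A characterisation of the $\Z^n\oplus\Z(\delta)$ lattice and definite nonunimodular intersection forms}, Amer. J. Math. \textbf{134} (2012), 891--913.

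\bibitem[OS1]{OS-gr} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OS2]{OS-pl} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

\bibitem[OS3]{OS-2} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem[OS4]{OS-4} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem[OS5]{OS-int} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem[RG]{RG} H.~Rademacher and E.~Grosswald, \emph{Dedekind sums}, Carus Math. Monographs 16, Math. Assoc. of America, 1972.

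\bibitem[Ra]{Ra} J.~Rasmussen, \emph{Lens space surgeries and a conjecture of Goda and Teragaito}, Geom. Topol. \textbf{8} (2004), 1013--1031.

\bibitem[Tw]{Tw} E.~Tweedy, \emph{Heegaard Floer homology and several families of Brieskorn spheres}, arXiv:1206.2558.

\end{thebibliography}

\end{document}
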